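\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oP}{o_{\mathbb P}}

\title[Minimum degree conditions for large thresholds]{Minimum degree conditions for bootstrap percolation with large thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 05C35}
\keywords{Bootstrap percolation, minimum percolating sets, minimum degree}

\begin{document}

\begin{abstract}
In $r$-neighbour bootstrap percolation, a vertex becomes infected once $r$ of its neighbours are, and a set \emph{percolates} if infecting it leads to the infection of the whole graph. Let $\delta_0(n,r)$ be the least minimum degree that forces a graph on $n$ vertices to have a percolating set of size $r$. This is known to be close to $n/2$ when $n$ is exponentially large in $r$. We show that, for all $n>r\ge2$, the difference $n-\delta_0(n,r)$ has order $n\min\{1,\sqrt{\log(n/r)/r}\}$, and that for $\log n\ll r\ll n$,
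\[
\delta_0(n,r)=n-(2+o(1))\,n\sqrt{\log(n/r)/r}.
\]
In the same range, we find how large the smallest percolating set can be in a graph of minimum degree $\delta=\Theta(n)$, including the sharp second-order term, provided that $n/\delta$ stays away from the integers. The examples showing sharpness are made from cliques and a random graph.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bootstrap percolation, introduced by Chalupa, Leath, and Reich~\cite{CLR}, describes the spread of an infection that passes to a vertex only when enough of its neighbours carry it. This paper asks how many vertices must be infected at the start, when nothing is known about the graph except its minimum degree.

Given a graph $G$, a threshold $r$ and a set $A_0=A\subseteq V(G)$, let $A_{i+1}$ consist of $A_i$ and all vertices with at least $r$ neighbours in $A_i$. The union $\langle A\rangle_r$ of these sets is the \emph{closure} of $A$, and the elements of $A$ are the \emph{seeds}. A set is \emph{closed} if it equals its closure, and it \emph{percolates} if its closure is $V(G)$. The size of a smallest percolating set is written $m(G,r)$. It is at least $r$ whenever $G$ has at least $r$ vertices.

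For fixed $r$, this parameter has been studied in hypercubes~\cite{MN,Noel}, expanders~\cite{CFKR} and random graphs~\cite{AK,AK2,FKR}. For general graphs, the basic estimate is due to Ackerman, Ben-Zwi, and Wolfovitz~\cite{ABW} and to Reichman~\cite{Rei}. It implies that a graph on $n$ vertices with minimum degree $\delta(G)\ge\delta$ satisfies
\begin{equation}\label{eq:reichman}
m(G,r)\le \frac{rn}{\delta+1}.
\end{equation}
Let $M(n,\delta,r)$ be the maximum of $m(G,r)$ over these graphs, and let $\delta_0(n,r)$ be the least $\delta$ for which $M(n,\delta,r)=r$.

Freund, Poloczek, and Reichman~\cite{FPR} proved that $\delta_0(n,r)\le\lceil n-n/r\rceil$, and showed that this is tight when $r$ is odd and $n=r+1$. Gunderson~\cite{Gun} found that large graphs behave very differently: for $r\ge3$ and $n$ sufficiently large in terms of $r$,
\begin{equation}\label{eq:gunderson}
\delta_0(n,r)=\lfloor n/2\rfloor+\max\{1,r-3\}.
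\end{equation}
She asked for the corresponding conditions for larger percolating sets, for versions with Ore-type conditions (see~\cite{DFLMPU} for $r=2$), and about the small graphs for which the bound fails. Wesolek~\cite{Wes} treated the first two questions for fixed $r$ and large $n$. Among other things, she showed that the minimum degree forcing $m(G,r)\le\ell$ is $n/(\lfloor\ell/r\rfloor+1)+O_{r,\ell}(1)$.

The proofs in~\cite{Gun,Wes} start from a complete bipartite subgraph with about $r$ or more vertices on each side, and so they need $n$ to be exponential in $r$. For smaller $n$, we know of no improvement on the bound of~\cite{FPR}. Our first result covers all $n$ and $r$.

\begin{theorem}\label{thm:order}
There are absolute constants $c,C>0$ such that, for all $n>r\ge2$,
\[
c\,n\min\Big\{1,\sqrt{\tfrac{\log(n/r)}{r}}\Big\}\le n-\delta_0(n,r)\le C\,n\min\Big\{1,\sqrt{\tfrac{\log(n/r)}{r}}\Big\}.
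\]
\end{theorem}

In particular, there is a $c'>0$ such that $\delta_0(n,r)\ge0.9n$ whenever $3r\le n\le e^{c'r}$. Hence~\eqref{eq:gunderson} really does require $n$ to be exponential in $r$.

Our main results give sharp constants in the range
\begin{equation}\label{eq:range}
r/\log n\to\infty\qquad\text{and}\qquad r/n\to0.
\end{equation}
They say that a random graph is, asymptotically, as hard to infect as any graph of the same density that does not fall apart into pieces.

\begin{theorem}\label{thm:sharp}
Let $r=r(n)$ satisfy~\eqref{eq:range}. Then
\[
\delta_0(n,r)=n-(2+o(1))\,n\sqrt{\tfrac{\log(n/r)}{r}}.
\]
More precisely, for any fixed $\eta\in(0,1)$ and $n$ sufficiently large:
\begin{enumerate}[(a)]
\item every graph $G$ on $n$ vertices with $\delta(G)\ge\eta n$ and average degree at least $n-(2-\eta)n\sqrt{\log(n/r)/r}$ has $m(G,r)=r$;
\item some graph $G$ on $n$ vertices with $\delta(G)\ge n-(2+\eta)n\sqrt{\log(n/r)/r}$ has $m(G,r)>r$.
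\end{enumerate}
\end{theorem}

This also settles the Ore-type problem asymptotically in this range. If any two non-adjacent vertices have degree sum at least $\sigma\le2n-2$, then the minimum degree is at least $\sigma-n$, and the Cauchy--Schwarz inequality in the complement shows that the average degree is at least $\sigma/2$. So the degree sum forcing $m(G,r)=r$ is $2n-(4+o(1))n\sqrt{\log(n/r)/r}$.

For smaller minimum degrees, we find the correction term in~\eqref{eq:reichman}.

\begin{theorem}\label{thm:general}
Let $r=r(n)$ satisfy~\eqref{eq:range}, and let $\delta=\delta(n)$ satisfy $n/\delta\to k+\theta$, where $k$ is a positive integer and $0<\theta<1$. Then
\[
M(n,\delta,r)=\frac{rn}{\delta}-(1+o(1))\Big(6\,\theta(1+\theta)^2\,r^2\log\frac nr\Big)^{1/3}.
\]
\end{theorem}

By contrast, for fixed $r$ and the same $\delta$, Wesolek's theorem gives $M(n,\delta,r)=kr$, which is attained by $k$ disjoint cliques.

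Here is the idea of the upper bounds. In a graph of density $p$, the infection takes off once about $r/p$ vertices are infected. To save $t$ seeds, one needs $t$ vertices with unusually many neighbours among the seeds. The first needs a large excess, but each later one is helped by those before it, so the required excess decreases linearly to zero. A complete bipartite subgraph gives every vertex the largest possible excess, and this is wasteful.

Instead, we choose a hidden vertex, sample vertices with varying biases towards its neighbourhood, and draw the seeds from the conditional distribution of the hidden vertex given the sample. This is a weighted form of dependent random choice~\cite{FS}. In an arbitrary graph, the excess of a sampled vertex may be far from the intended one. However, the errors have mean zero, and a convexity argument shows that they do no harm. The analysis borrows the leave-one-out argument from learning theory~\cite{BE} and the $4$-cycle test for quasirandomness~\cite{CGW}.

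Logarithms are natural, and $N(v)$ is the neighbourhood of $v$. A vertex counts as one of its own non-neighbours. `With high probability' means with probability $1-o(1)$, and $X=\oP(y)$ means that $X/y\to0$ in probability. We write
\[
L=\log(n/r),\qquad \Gamma=(r^2L)^{1/3},\qquad \kappa(\theta)=\big(6\theta(1+\theta)^2\big)^{1/3}.
\]
Under~\eqref{eq:range}, we have $L\to\infty$, $\Gamma=o(r)$ and
\begin{equation}\label{eq:growth}
\sqrt{rL}\ \ge\ r^{1/3}L^{2/3}=\Gamma^2/r\ \gg\ \log n,
\end{equation}
as is seen by considering $r\le\sqrt n$ and $r>\sqrt n$ separately.

Section~\ref{sec:construction} gives the examples for all three theorems. In Section~\ref{sec:closure}, we prove Theorem~\ref{thm:order} and construct small sets whose closure has linear size. In Section~\ref{sec:percolate}, these are turned into percolating sets, which proves Theorems~\ref{thm:sharp} and~\ref{thm:general}. Section~\ref{sec:open} lists the cases that remain open.

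\section{Graphs that need many seeds}\label{sec:construction}

We first record some standard estimates. For $0<\eps<1$, $p=1-\eps$ and $0\le x\le1$, let $h(x)=x\log x-x+1$ and
\[
D_\eps(x)=\eps x\log x+(1-\eps x)\log\frac{1-\eps x}{p}=\eps h(x)+p\,h\Big(1+\frac{\eps(1-x)}{p}\Big).
\]
The function $h$ decreases on $[0,1]$ and $\int_0^1h=1/4$. Taylor expansion gives
\begin{equation}\label{eq:Dbounds}
\eps(1-x)^2/2\le\eps h(x)\le D_\eps(x)\le\eps(1-x)^2/p,
\end{equation}
and
\begin{equation}\label{eq:Dasymp}
\int_0^1D_\eps(x)\,dx\sim\frac\eps4\quad(\eps\to0),\qquad D_\eps(x)\sim\frac{\eps(1-x)^2}{2p}\quad(x\to1),
\end{equation}
the latter uniformly for $p$ bounded away from $0$. We use Chernoff's bound in two forms. First, $\Prob(\Bin(s,\eps)\le x\eps s)\le e^{-sD_\eps(x)}$. Second, if $X$ is a sum of independent indicators with $\E X\le B$ and $0\le y\le B$, then $\Prob(|X-\E X|\ge y)\le2e^{-y^2/(3B)}$.

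Most of our examples come from the following union bound, which is of the kind used for fixed $r$ in~\cite{AK2,FKR}.

\begin{lemma}\label{lem:first}
Let $G=G(n,1-\eps)$ be the binomial random graph, and let $a\ge r$ and $t\ge1$ be integers with $a+t\le n$. Then
\begin{equation}\label{eq:first}
\Prob(m(G,r)\le a)\le\binom na n^t\prod_{s=a}^{a+t-1}\Prob(\Bin(s,\eps)\le s-r).
\end{equation}
In particular, if $t=\lceil\eps r\rceil\le n-r$, then
\begin{equation}\label{eq:first-r}
\Prob(m(G,r)=r)\le\exp\big(r(L+1)+t\log n-(\eps r)^2/4\big).
\end{equation}
\end{lemma}

\begin{proof}
If $m(G,r)\le a$, then some set of exactly $a$ seeds percolates. Infect the other vertices one at a time. A vertex that is preceded by $s$ infected vertices has at most $s-r$ non-neighbours among them. For a given choice of the seeds and of the next $t$ vertices, these $t$ events involve disjoint sets of pairs. This proves~\eqref{eq:first}.

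For $a=r$ and $0\le j<\eps r$, the factor with $s=r+j$ is at most $\Prob(\Bin(r,\eps)\le j)\le\exp(-\eps r\,h(j/\eps r))$. Since $h$ decreases, $\sum_{j<t}h(j/\eps r)\ge\eps r/4$, and~\eqref{eq:first-r} follows.
\end{proof}

\begin{proposition}\label{prop:ex-sharp}
Part (b) of Theorem~\ref{thm:sharp} holds.
\end{proposition}

\begin{proof}
Take $G=G(n,1-\eps)$ with $\eps=(2+\eta/2)\sqrt{L/r}$. Then $(\eps r)^2/4=(1+\eta/4)^2rL$, while $r+\lceil\eps r\rceil\log n=o(rL)$ by~\eqref{eq:growth}. So $m(G,r)>r$ with high probability, by~\eqref{eq:first-r}. Since $\eps n\gg\log n$, with high probability every vertex has $(1+o(1))\eps n$ non-neighbours.
\end{proof}

When $n$ is very close to $r$, the union bound loses too much, and an explicit graph is used.

\begin{proposition}\label{prop:ex-order}
There are absolute constants $c_0\in(0,1)$ and $C_0$ such that, if $n>r\ge2$ and $\sqrt{L/r}\le c_0$, then some graph $G$ on $n$ vertices has $\delta(G)\ge n-C_0n\sqrt{L/r}$ and $m(G,r)>r$.
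\end{proposition}

\begin{proof}
Suppose first that $k=n-r$ is at most $r/1200$, and let $j=\lceil\sqrt k\rceil\le k$. Erd\H{o}s and Tur\'an~\cite{ET} showed that for each prime $q$, the interval $[1,2q^2]$ contains a Sidon set of size $q$, that is, a set of integers whose pairwise sums are distinct. Taking $3j\le q\le6j$ gives a Sidon set $P\subseteq[1,n/4)$ of size $3j$. Let $H$ be the graph on $\mathbb Z_n$ that joins two vertices when their difference lies in $\pm P$, and let $G$ be its complement. Then $H$ is $6j$-regular, so $n-\delta(G)\le13\sqrt k$. Also $n\sqrt{L/r}\ge\sqrt{k/2}$, so the degree condition holds.

A non-zero integer can be written as $e-e'$ with $e,e'\in\pm P$ in at most four ways, and $|e-e'|<n/2$. Hence two vertices have at most four common neighbours in $H$. Suppose that a set $S$ of size $r$ percolates in $G$. Each of the first $j$ vertices to be infected has fewer than $j$ non-neighbours in $S$, and so has at least $5j$ $H$-neighbours outside $S$. This gives $k\ge5j^2-4\binom j2\ge3k$, a contradiction.

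Now suppose that $n-r>r/1200$, so that $L$ is bounded below by a positive constant. Let $\eps=C_1\sqrt{L/r}$. We have $\log n=L+\log r=O(\sqrt{rL})$, so for a large enough absolute constant $C_1$,
\[
\eps r\ge32\log n\qquad\text{and}\qquad r(L+1)\le(\eps r)^2/16.
\]
With $c_0=1/(2400C_1)$, we also have $\lceil\eps r\rceil\le2\eps r\le n-r$. For $G=G(n,1-\eps)$, the right side of~\eqref{eq:first-r} is now at most $e^{-(\eps r)^2/8}<1/2$. The probability that some vertex has more than $3\eps n$ non-neighbours is at most $2ne^{-\eps n/3}<1/2$.
\end{proof}

\begin{proposition}\label{prop:ex-general}
Under the hypotheses of Theorem~\ref{thm:general}, $M(n,\delta,r)\ge rn/\delta-(1+o(1))\kappa(\theta)\Gamma$.
\end{proposition}

\begin{proof}
Let $n'=n-(k-1)(\delta+1)$, $p=\delta/n'+n^{-2/5}$ and $\eps=1-p$. With high probability, $F=G(n',p)$ has minimum degree at least $\delta$. Note that $p\to1/(1+\theta)$, so $6\eps/p^3\to\kappa(\theta)^3$, and that $r/p=rn'/\delta-o(\Gamma)$.

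Fix $\eta>0$, and let $t=\lceil(1+\eta)\kappa(\theta)\Gamma\rceil$ and $a=\lfloor r/p\rfloor-t$. For $s=a+i$ with $0\le i<t$, we have $p(t-i)\le r-ps=o(r)$. By~\eqref{eq:Dasymp},
\[
\Prob(\Bin(s,\eps)\le s-r)\le\exp\Big(-(1-o(1))\frac{p^2(t-i)^2}{2\eps r}\Big).
\]
The product of these probabilities is at most
\[
\exp\Big(-(1-o(1))\frac{p^2t^3}{6\eps r}\Big)=\exp\Big(-(1-o(1))(1+\eta)^3\frac{rL}p\Big).
\]
On the other hand, $\binom{n'}an^t\le\exp((1+o(1))rL/p)$ by~\eqref{eq:growth}. So $m(F,r)>a$ with high probability, by Lemma~\ref{lem:first}. The disjoint union of $F$ and $k-1$ cliques of order $\delta+1$ needs more than $(k-1)r+a=rn/\delta-(1+\eta+o(1))\kappa(\theta)\Gamma$ seeds.
\end{proof}

\section{Small sets with large closure}\label{sec:closure}

\subsection{Complete bipartite subgraphs}

For Theorem~\ref{thm:order}, it is enough to start from a very unbalanced complete bipartite subgraph, found as in~\cite{KST}, and to count edges leaving a closed set, as in~\cite{FPR,Gun}.

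\begin{proposition}\label{prop:kst}
Let $n>r\ge2$ and $\eps=\min\{\frac18,\frac14\sqrt{L/r}\}$. If $G$ has $n$ vertices and $\delta(G)\ge(1-\eps)n$, then $m(G,r)=r$.
\end{proposition}

\begin{proof}
Choose $t=\lfloor4\eps r\rfloor\le n/2$ distinct vertices one at a time. If those chosen so far have common neighbourhood $Y$, then by averaging, some new vertex has at most $2\eps|Y|$ non-neighbours in $Y$, and we choose it next. At the end, the $t$ vertices have at least $n(1-2\eps)^t\ge ne^{-16\eps^2r}\ge r$ common neighbours. Let $A$ be the closure of $r$ of these. Then $j=|A|-r+1\ge t+1>4\eps r$.

Suppose that $A\ne V(G)$. Each vertex outside $A$ has at least $j$ non-neighbours in $A$, so $j\le\eps n$ and $j(n-|A|)\le\eps n|A|$. If $r\ge n/2$, the first inequality gives $j\le2\eps r$. If $r<n/2$, then $|A|\le5n/8$, and the second gives $j\le\frac83\eps(r+j)\le\frac83\eps r+\frac j3$. In both cases $j\le4\eps r$, a contradiction.
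\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
With $\eps$ as in Proposition~\ref{prop:kst}, we have $n-\delta_0(n,r)\ge\max\{1,\lfloor\eps n\rfloor\}\ge\eps n/2$. The upper bound follows from Proposition~\ref{prop:ex-order} when $\sqrt{L/r}\le c_0$, and from $\delta_0(n,r)\ge0$ otherwise.
\end{proof}

\subsection{Fractional infections}

The rest of this section proves the following proposition, from which both sharp upper bounds will be deduced. In it, $a$ is the number of seeds, $t$ is roughly the number of seeds saved, and $\Lambda$ is the entropy that this costs. The threshold $R$ need not be an integer.

\begin{proposition}\label{prop:main}
Fix $\eta\in(0,1/2)$. Let $G$ be a graph on a set $V$ of $n$ vertices, let $U\subseteq V$, let $a$ be a positive integer, and let $g\in(0,1]$ and $\eps\in(0,1-\eta]$, with $\eps n$ an integer. Set
\[
p=1-\eps,\quad t=\frac{a\eps g}p,\quad\Lambda=\frac tg\int_{1-g}^1D_\eps(x)\,dx,\quad R=p\big(a+(1-\eta)t\big).
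\]
Suppose that, as $n\to\infty$,
\begin{enumerate}[(i)]
\item $\delta(G)\ge(p-o(1))n$, and every vertex of $U$ has degree at least $pn$;
\item either $\eps\to0$, or else $g\to0$ and $|U|=(1-o(1))n$;
\item $a=o(n)$ and $gt/\log n\to\infty$;
\item $\Lambda\to\infty$ and $\Lambda\le(1-\eta)\log(|U|/a)$.
\end{enumerate}
Then for $n$ sufficiently large, there is $S\subseteq U$ with $|S|=a$ and $|\langle S\rangle_R|\ge pn/2$.
\end{proposition}

The hypotheses and~\eqref{eq:Dbounds} imply that
\begin{equation}\label{eq:params}
\eps g\to0,\qquad t=o(gn),\qquad t^2/a\ge\Lambda\to\infty,\qquad|U|\ge ae^{(1+\eta)\Lambda}.
\end{equation}
Choose $\gamma\to0$ slowly enough that $\gamma^2gt/\log n\to\infty$ and $\gamma t/\sqrt a\to\infty$.

Call a probability measure $\mu$ on $U$ \emph{spread} if $a\mu(u)\le e^{-\eta\Lambda/4}$ for all $u$. We think of $a\mu$ as a fractional set of seeds. For $J\subseteq V$, define weights by $\rho_J(u)=1$ if $u\in J$ and $\rho_J(u)=a\mu(u)$ otherwise, and write $\rho_J(Y)$ for the total weight of a set $Y$. Starting from $J=\emptyset$, repeatedly add to $J$ a new vertex $v$ that satisfies
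\begin{equation}\label{eq:rule}
\rho_J(N(v))\ge R+\gamma(t+|J|),
\end{equation}
breaking ties by a fixed rule, until there is no such vertex. Let $J(\mu)$ be the final set.

\begin{lemma}\label{lem:round}
If $n$ is sufficiently large and some spread measure $\mu$ has $|J(\mu)|>(1-\eta/2)t$, then the conclusion of Proposition~\ref{prop:main} holds.
\end{lemma}

\begin{proof}
Let $J=J(\mu)$. Inequality~\eqref{eq:rule} fails for each $v\notin J$, and the total weight is at most $a+|J|$. Therefore, by (i),
\begin{align*}
apn+(1-o(1))|J|pn&\le\sum_u\rho_J(u)\deg(u)=\sum_v\rho_J(N(v))\\
&\le n\big(R+\gamma(t+|J|)\big)+|J|(a+|J|).
\end{align*}
This rearranges to $|J|(p-o(1)-|J|/n)\le(1-\eta+o(1))pt$. If $|J|<pn/2$, it follows that $|J|=O(t)=o(n)$, and then that $|J|\le(1-\eta+o(1))t$, contrary to the hypothesis. So $|J|\ge pn/2$.

For $v\in J$, let $J_v$ be the set of vertices added before $v$, let $\sigma_v=t+|J_v|$ and let $Y_v=(V\setminus N(v))\cup J_v$. When $v$ was added, rule~\eqref{eq:rule} read
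\begin{equation}\label{eq:rule2}
|J_v\cap N(v)|+a-a\mu(Y_v)\ge R+\gamma\sigma_v.
\end{equation}
In particular, $a\mu(Y_v)\le\eps a+|J_v|\le\sigma_v/g$. Let $S'$ contain each $u\in U$ independently with probability $a\mu(u)$. By Chernoff's bound,
\[
\Prob\big(|S'\cap Y_v|\ge a\mu(Y_v)+\gamma\sigma_v/2\big)\le2e^{-\gamma^2g\sigma_v/12}=o(1/n).
\]
By Chebyshev's inequality, $||S'|-a|\le\gamma t/4$ with high probability. Fix $S'$ for which this holds and none of the displayed events occurs. Add or delete at most $\gamma t/4$ elements to obtain $S\subseteq U$ of size $a$. Then $|S\setminus Y_v|\ge a-a\mu(Y_v)-\gamma\sigma_v$, so by~\eqref{eq:rule2}, each $v\in J$ has at least $R$ neighbours in $S\cup J_v$. By induction, $J\subseteq\langle S\rangle_R$.
\end{proof}

For the remainder of the section, we assume for a contradiction, after passing to a subsequence, that
\begin{equation}\label{eq:contra}
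|J(\mu)|\le(1-\eta/2)t\quad\text{for every spread measure }\mu.
\end{equation}

For each $u\in U$, fix a set $B(u)$ of exactly $\eps n$ vertices containing all non-neighbours of $u$. For $v\in V$, define functions on $U$ by
\[
b_v(u)=\one[v\in B(u)],\qquad\xi_v=b_v-\eps.
\]
Write $\mu(f)$ for the mean of a function $f$ under $\mu$, and let $w_\mu(v)=\mu(b_v)/\eps$. The average of $w_\mu$ over $V$ is $1$, and
\begin{equation}\label{eq:w}
a\mu(N(v))\ge a(1-\eps w_\mu(v))=pa+pt\,\frac{1-w_\mu(v)}g.
\end{equation}
If $\mu$ is spread and $w_\mu(v)\le1-g$, then the right side is at least $R+\eta pt$, so $v\in J(\mu)$ by~\eqref{eq:rule} and~\eqref{eq:contra}. Thus, for every spread $\mu$,
\begin{equation}\label{eq:few}
|\{v\in V:w_\mu(v)\le1-g\}|\le t.
\end{equation}

Call $\mu$ \emph{well spread} if $a\mu(u)\le2e^{-\eta\Lambda/2}$ for all $u$. Under such a measure, typical neighbourhoods are nearly uncorrelated.

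\begin{lemma}\label{lem:cov}
If $\mu$ is well spread and $v,v'$ are independent uniform vertices of $V$, then
\[
\E|\mu(\xi_v)|\le3\eps g\qquad\text{and}\qquad\E|\mu(\xi_v\xi_{v'})|\le15\eps\min\{\eps,g\}=o(\eps).
\]
\end{lemma}

\begin{proof}
For any spread $\mu$, since $w_\mu$ is non-negative with mean $1$, inequality~\eqref{eq:few} gives
\[
\E|\mu(\xi_v)|=2\eps\,\E\max\{1-w_\mu(v),0\}\le2\eps(g+t/n)\le3\eps g.
\]
For each $u$, we have $\E|\xi_v(u)|=2\eps p$, so $\E|\mu(\xi_v\xi_{v'})|\le4\eps^2$. For the other bound, fix $v'$ and let $Z=1+\mu(\xi_{v'})/2\in[\frac12,\frac32]$. The probability measure $\mu'=(1+\xi_{v'}/2)\mu/Z$ is at most $3\mu$, so it is spread. Since $\mu(\xi_v\xi_{v'})=2Z\mu'(\xi_v)-2\mu(\xi_v)$, the first bound applied to $\mu'$ and $\mu$ gives $\E|\mu(\xi_v\xi_{v'})|\le15\eps g$.
\end{proof}

\subsection{A random measure}

We now construct a measure that contradicts~\eqref{eq:contra}. Let $Q$ be the law of a pair $d=(v,x)$ in which $v$ is uniform on $V$ and $x=\min\{1,\tilde x\}$, where $\tilde x$ is uniform on $[1-g,1+g]$ and independent of $v$. For $u\in U$, let
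\[
f_d(u)=1-\frac{1-x}p\,\xi_v(u)=\begin{cases}x&\text{if }v\in B(u),\\(1-\eps x)/p&\text{otherwise.}\end{cases}
\]
Then $0<f_d(u)\le2$ almost surely, and for each $u$ and $x$, the average of $f_d(u)$ over $v$ is $1$. Let $Q_u$ be the law with density $f_d(u)$ with respect to $Q$. Under $Q_u$, the distribution of $x$ is unchanged, and given $x$, the vertex $v$ lies in $B(u)$ with probability $\eps x$. Also,
\begin{equation}\label{eq:tv}
\E_Q|f_d(u)-1|\le2\eps g=o(1),
\end{equation}
so $Q_u$ is within $\eps g$ of $Q$ in total variation.

Choose $u^*\in U$ uniformly. Given $u^*$, choose $\ell=\lceil2t\rceil$ pairs $d_i=(v_i,x_i)$ independently from $Q_{u^*}$. Define
\[
W=\prod_{i=1}^\ell f_{d_i},\qquad W_0=\prod_{i=3}^\ell f_{d_i},\qquad K=e^{(1+\eta/4)\Lambda}.
\]
From now on, $\mu$ and $\mu_0$ are the random probability measures on $U$ proportional to $\min\{W,K\}$ and $\min\{W_0,K\}$, respectively. Let $U_0=\{u\in U:W_0(u)>K/4\}$.

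\begin{lemma}\label{lem:spread}
With high probability, $\mu$ and $\mu_0$ are well spread. Moreover, $\mu_0(U_0)=\oP(1)$.
\end{lemma}

\begin{proof}
Given $u^*$ and $x_i$, the variable $\log f_{d_i}(u^*)$ has mean $D_\eps(x_i)$. Since $x\log^2x\le(1-x)^2$ on $(0,1]$, its second moment is at most $\eps(1-x_i)^2+\eps^2(1-x_i)^2/p^2$, which is $O(D_\eps(x_i))$ by~\eqref{eq:Dbounds}. As $\E D_\eps(x_i)=\Lambda/(2t)$, the sum $\log W_0(u^*)$ has conditional mean $(1+o(1))\Lambda$ and variance $O(\Lambda)$ given $u^*$. By Chebyshev's inequality, $\Prob(u^*\in U_0)=o(1)$.

Given $d_3,\dots,d_\ell$, the distribution $\pi$ of $u^*$ is proportional to $W_0$. Hence $\E\pi(U_0)=o(1)$. Truncating at $K$ lowers weights only inside $U_0$, so $\mu_0(U_0)\le\pi(U_0)=\oP(1)$.

Let $Z$ be the average of $W_0$ over $U$. This is the density of $(d_3,\dots,d_\ell)$ with respect to $Q^{\ell-2}$, so $\Prob(Z\le e^{-\eta\Lambda/4})\le e^{-\eta\Lambda/4}$. Thus, with high probability, the average of $\min\{W_0,K\}$ is at least $(1-\pi(U_0))Z\ge\frac12e^{-\eta\Lambda/4}$. In that case, by~\eqref{eq:params},
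\[
a\mu_0(u)\le2aKe^{\eta\Lambda/4}/|U|\le2e^{-\eta\Lambda/2}\quad\text{for all }u.
\]
The same argument with $W$ in place of $W_0$ applies to $\mu$.
\end{proof}

The next lemma shows that including a pair $(v_i,x_i)$ in the sample multiplies the value of $w$ at $v_i$ by $x_i$, and has little effect elsewhere.

\begin{lemma}\label{lem:stable}
Let $v$ be a uniform vertex of $V$, independent of everything else. Then
\[
w_\mu(v)=w_{\mu_0}(v)+\oP(g)\quad\text{and}\quad w_\mu(v_i)=x_iw_{\mu_0}(v_i)+\oP(g)\quad\text{for }i=1,2.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:tv}, replacing $d_1$ and $d_2$ by independent samples from $Q$ changes all probabilities by $o(1)$, so we make this replacement. By Lemma~\ref{lem:spread}, we may condition on $d_3,\dots,d_\ell$ and assume that $\mu_0$ is well spread and $\mu_0(U_0)=o(1)$.

Let $e_i=f_{d_i}-1=-(1-x_i)\xi_{v_i}/p$ for $i=1,2$, and define a function $e$ on $U$ by
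\[
\frac{\min\{W,K\}}{\min\{W_0,K\}}=1+e_1+e_2+e.
\]
The left side equals $f_{d_1}f_{d_2}$ outside $U_0$, and it always lies between $1$ and $f_{d_1}f_{d_2}$. Therefore $|e|\le|e_1e_2|+(2|e_1|+|e_2|)\one_{U_0}$, and by~\eqref{eq:tv},
\[
\E\mu_0(|e|)\le(2\eps g)^2+6\eps g\,\mu_0(U_0)=o(\eps g).
\]
By Lemma~\ref{lem:cov}, $\E|\mu_0(e_i)|\le3\eps g^2/p=o(g)$. Thus
\[
\mu=(1+e_1+e_2+e)\mu_0/Z,\qquad\text{where }Z=1+\oP(g).
\]
If $v'$ is $v$ or $v_{3-i}$, then $v'$ is independent of $v_i$, and Lemma~\ref{lem:cov} gives
\[
\E|\mu_0(b_{v'}e_i)|\le\frac gp\Big(\E|\mu_0(\xi_{v'}\xi_{v_i})|+\eps\,\E|\mu_0(\xi_{v_i})|\Big)=o(\eps g).
\]
Finally, $b_{v_i}(1+e_i)=x_ib_{v_i}$. Together these show that
\[
Zw_\mu(v)=w_{\mu_0}(v)+\oP(g),\qquad Zw_\mu(v_i)=x_iw_{\mu_0}(v_i)+\oP(g).
\]
Since $w_{\mu_0}(v)$ and $w_{\mu_0}(v_i)$ are non-negative with mean $1$, dividing by $Z$ changes the right sides by $\oP(g)$.
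\end{proof}

If $w_{\mu_0}$ were identically $1$, then about $zt$ sampled vertices would have $w_\mu(v_i)\le1-g+gz$. We now show that fluctuations in $w_{\mu_0}$ cannot decrease this number significantly.

\begin{lemma}\label{lem:profile}
Fix $z\in[0,1]$ and $\zeta>0$. With high probability, at least $(z-\zeta)t$ indices $i$ satisfy $w_\mu(v_i)\le1-g+g(z+\zeta)$.
\end{lemma}

\begin{proof}
Let $y=1-g+gz\in[0,1]$. Let $\chi$ be the continuous function equal to $1$ on $(-\infty,y]$, equal to $0$ on $[y+\zeta g,\infty)$, and linear in between. For a measure $\nu$ on $U$, let $\Psi(\nu)=\E_Q\,\chi(xw_\nu(v))$. Set $X_i=\chi(w_\mu(v_i))-\Psi(\mu)$.

The function $\chi$ is bounded and has Lipschitz constant $1/(\zeta g)$. So Lemma~\ref{lem:stable} gives $\Psi(\mu)=\Psi(\mu_0)+\oP(1)$, and then
\[
\E X_1X_2=\E\prod_{i=1}^2\Big(\chi\big(x_iw_{\mu_0}(v_i)\big)-\Psi(\mu_0)\Big)+o(1).
\]
The last expectation would be $0$ if $d_1$ and $d_2$ were independent samples from $Q$, so it is $o(1)$ by~\eqref{eq:tv}. The $X_i$ are exchangeable and bounded, so $\E(\sum_iX_i)^2=o(\ell^2)$. Hence
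\[
\sum_{i=1}^\ell\chi(w_\mu(v_i))=\ell\,\Psi(\mu)+\oP(t).
\]
By Lemma~\ref{lem:spread}, it remains to show that $\Psi(\mu)\ge z/2-o(1)$ whenever $\mu$ is spread.

Fix a vertex $v$ with $w=w_\mu(v)>1-g$. If $\tilde x\le y(2-w)$, then $xw\le yw(2-w)\le y$. Since $y(2-w)\le1+g$, it follows that
\[
\Prob(xw\le y)\ge\frac{y(2-w)-(1-g)}{2g}.
\]
By~\eqref{eq:few}, there are at most $t$ other vertices, and for each of them the right side is at most $1/g$. The right side is linear in $w$, and $w_\mu$ has average $1$. Averaging over $v$ and using~\eqref{eq:params},
\[
\Psi(\mu)\ge\frac{y-(1-g)}{2g}-\frac t{gn}=\frac z2-o(1).\qedhere
\]
\end{proof}

We also need the sampled vertices to be able to help one another.

\begin{lemma}\label{lem:sample}
With high probability, both of the following hold.
\begin{enumerate}[(a)]
\item Only $o(t)$ indices $i$ have $v_i=v_j$ for some $j\ne i$.
\item Uniformly over all $T\subseteq\{1,\dots,\ell\}$, for all but $o(t)$ indices $i$, at least $p|T|-o(t)$ indices $j\in T$ have $v_j\in N(v_i)$.
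\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ne j$, we have $\Prob(v_i=v_j)\le2/n$. Since $\ell=o(n)$, part (a) follows from Markov's inequality.

For $u,v\in V$, let $A(u,v)=\xi_v(u)$ if $u\in U$, and $A(u,v)=\one[v\notin N(u)]-\eps$ otherwise. Then $|A|\le1$ and $\one[u\in N(v)]\ge p-A(u,v)$. For independent uniform vertices $u,v,v'$, we claim that
\[
\E_{v,v'}\big(\E_uA(u,v)A(u,v')\big)^2=o(1).
\]
If $\eps\to0$, this holds because $\E|A(u,v)|=o(1)$ by (i). Otherwise $|U|=(1-o(1))n$, and it follows from Lemma~\ref{lem:cov} for the uniform measure on $U$, which is well spread by~\eqref{eq:params}.

Let $\hat A$ be the $\ell\times\ell$ matrix with entries $\hat A_{ij}=A(v_j,v_i)$. By~\eqref{eq:tv}, the joint law of any four of the $v_i$ is within $o(1)$ of uniform. So the claim gives $\E\operatorname{tr}((\hat A\hat A^{\mathsf T})^2)=o(\ell^4)$, and with high probability the operator norm of $\hat A$ is $o(\ell)$. Then $\sum_i(\sum_{j\in T}\hat A_{ij})^2=o(\ell^3)$ uniformly in $T$, which implies (b).
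\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:round}, it suffices to contradict~\eqref{eq:contra}. Let $\zeta=\eta/8$. Fix an outcome in which $\mu$ is spread, the conclusions of Lemma~\ref{lem:sample} hold, and the conclusion of Lemma~\ref{lem:profile} holds for every multiple $z$ of $\zeta$ in $[0,1]$.

Let $J=J(\mu)$ and $T=\{i:v_i\in J\}$. By~\eqref{eq:contra} and Lemma~\ref{lem:sample}(a), $|T|\le(1-4\zeta+o(1))t$. So there is a multiple $z\le1$ of $\zeta$ with
\[
(z-3\zeta)t\le|T|\le(z-2\zeta)t.
\]
By Lemma~\ref{lem:profile}, at least $\zeta t$ indices $i\notin T$ satisfy $w_\mu(v_i)\le1-g+g(z+\zeta)$. By Lemma~\ref{lem:sample}, one of them also satisfies $|J\cap N(v_i)|\ge p|T|-o(t)$. For this index,~\eqref{eq:w} gives
\begin{align*}
\rho_J(N(v_i))&\ge a\mu(N(v_i))+(1-o(1))|J\cap N(v_i)|\\
&\ge pa+pt(1-z-\zeta)+pt(z-3\zeta)-o(t)\\
&=R+\eta pt/2-o(t).
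\end{align*}
Since $|J|\le t$ and $\gamma\to0$, the vertex $v_i\notin J$ satisfies~\eqref{eq:rule}. This contradicts the definition of $J(\mu)$.
\end{proof}

\section{From large closures to percolating sets}\label{sec:percolate}

\subsection{Sets of size $r$}

Proposition~\ref{prop:main} with $a=r$ works for a threshold slightly below $r$. We make up the difference with a small set that is completely joined to the seeds.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part (b) is Proposition~\ref{prop:ex-sharp}, and the formula for $\delta_0(n,r)$ follows from (a) and (b). To prove (a), let $\eps_0=(2-\eta)\sqrt{L/r}$, and fix $\alpha\in(0,1/10)$ so small that
\begin{equation}\label{eq:alpha}
(1+\alpha)^2(1-\eta/2)^2<(1-\alpha/4)(1-5\alpha).
\end{equation}
Let $V'$ be the set of vertices with at most $\sqrt{\eps_0}\,n$ non-neighbours, and let $U'\subseteq V'$ be the set of those with at most $(1+\alpha)\eps_0n$ non-neighbours. By Markov's inequality, $|V'|=(1-o(1))n$ and $|U'|\ge\alpha n/2$.

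Let $X$ contain each vertex of $V'$ independently with probability $\alpha\eps_0r/|V'|$, and let $U$ be the set of vertices of $U'$ adjacent to all of $X$. A given vertex of $U'$ lies in $U$ with probability at least
\[
\exp\big(-(1+o(1))\alpha(1+\alpha)\eps_0^2r\big)\ge e^{-5\alpha L}.
\]
Hence $|U|\ge\frac12e^{-5\alpha L}|U'|$ with probability at least $\frac12e^{-5\alpha L}\ge1/(2n)$. By~\eqref{eq:growth} and Chernoff's bound, with probability $1-o(1/n)$ we have $|X|\le2\alpha\eps_0r$ and every vertex of $V'$ has at least $\alpha\eps_0r/2$ neighbours in $X$. Fix a set $X$ with all of these properties.

Let $F$ be the subgraph induced by $V'\setminus X$. It has $n'=(1-o(1))n$ vertices and contains $U$. We apply Proposition~\ref{prop:main} to $F$, with $\alpha/4$ in place of $\eta$, and with
\[
a=r,\qquad g=1,\qquad\eps=\lceil(1+\alpha)\eps_0n\rceil/n'=(1+\alpha+o(1))\eps_0.
\]
Conditions (i) and (ii) are immediate, and (iii) follows from~\eqref{eq:growth}. By~\eqref{eq:Dasymp},
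\[
\Lambda=(1+o(1))\,r\eps^2/4=(1+o(1))(1+\alpha)^2(1-\eta/2)^2L.
\]
Since $\log(|U|/r)\ge(1-5\alpha-o(1))L$, condition (iv) follows from~\eqref{eq:alpha}. The threshold in the proposition is $R=r-\alpha\eps r/4\ge r-\alpha\eps_0r/2$. We obtain a set $S\subseteq U$ of size $r$ that infects at least $n/3$ vertices of $F$ with threshold $R$.

Now run the process in $G$ with threshold $r$, starting from $S$. All of $X$ is infected in the first step. After that, a vertex of $F$ needs at most $R$ infected neighbours in $F$, so at least $n/3$ vertices become infected. Every vertex of $V'$ then has at least $n/3-o(n)\ge r$ infected neighbours. Finally, every vertex of $G$ has at least $\eta n-o(n)\ge r$ neighbours in $V'$. So $S$ percolates.
\end{proof}

\subsection{Larger sets}

In this subsection, $r$ and $\delta$ are as in Theorem~\ref{thm:general}, $n$ is large, and $G$ is a graph on $n$ vertices with $\delta(G)\ge\delta$. Implicit constants may depend on $k$ and $\theta$. We first divide $G$ into closed pieces.

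\begin{lemma}\label{lem:partition}
There is a partition $V(G)=V_1\cup\dots\cup V_q$ with $q\le k$ such that, for each $i$,
\begin{enumerate}[(a)]
\item $|V_i|\ge\delta-O(r)$;
\item every vertex in a later part has fewer than $r$ neighbours in $V_i$;
\item every subset of $V_i$ of size at least $\delta/4$ infects all of $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $V_1,\dots,V_{i-1}$ have been chosen, where $i\le k+1$, and that some vertices remain. By (b), they induce a graph $G_i$ of minimum degree at least $\delta-kr$. Let $V_i$ be minimal among the closed sets of $G_i$ that have at least $\delta/4$ vertices. Then (b) and (c) hold. Counting the edges of $G_i$ that leave $V_i$ gives $|V_i|(\delta-kr-|V_i|)\le rn$, which implies (a). Since $(k+1)(\delta-O(r))>n$, the procedure ends after at most $k$ parts.
\end{proof}

Fix such a partition, and let $E$ be the number of edges between different parts. By (b), $E\le krn$. We give two estimates for the cost of infecting one part.

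\begin{lemma}\label{lem:crude}
Each $V_i$ can be infected by $r|V_i|/\delta+o(\Gamma+E/n)$ seeds.
\end{lemma}

\begin{proof}
At least half of the vertices of $V_i$ have at least $d=\delta-2E/|V_i|$ neighbours in $V_i$. Make each vertex of $V_i$ a seed independently with probability $(r+r^{2/3})/d$. By Chebyshev's inequality, each of those vertices has at least $r$ seeds as neighbours with probability $1-o(1)$. So with high probability at least $|V_i|/3\ge\delta/4$ vertices of $V_i$ are infected, and then all of $V_i$ is. With high probability, the number of seeds is $r|V_i|/\delta+O(r^{2/3}+rE/n^2)$.
\end{proof}

\begin{lemma}\label{lem:piece}
Suppose that $E=O(n\Gamma)$ and $|V_i|/\delta\to1+\theta_i$. Then $V_i$ can be infected by $r|V_i|/\delta-\kappa(\theta_i)\Gamma+o(\Gamma)$ seeds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:crude}, we may assume that $\theta_i>0$. Let $\Delta=\Gamma\sqrt{n/r}=o(n)$. Let $F$ be the subgraph induced by the vertices of $V_i$ with at most $\sqrt{rn}$ neighbours outside $V_i$. It has $n'=|V_i|-O(\Delta)$ vertices and minimum degree at least $\delta-o(n)$. Let $U$ be the set of vertices of $F$ with at most $\Delta$ neighbours outside $V_i$, so that $|U|=(1-o(1))n'$.

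Choose an integer $pn'=\delta-O(\Delta)$ such that all vertices of $U$ have degree at least $pn'$ in $F$, and let $\eps=1-p$. Then $p\to1/(1+\theta_i)$ and $6\eps/p^3\to\kappa(\theta_i)^3$. Since $r\Delta/n=o(\Gamma)$,
\[
r/p\le r|V_i|/\delta+o(\Gamma).
\]
Fix a small $\alpha>0$ and set
\[
t=(1-\alpha)\kappa(\theta_i)\Gamma,\qquad a=\lceil r/p-(1-\alpha)t\rceil,\qquad g=pt/(a\eps).
\]
We apply Proposition~\ref{prop:main} to $F$ with $\eta=\alpha$. Here $g=\Theta(\Gamma/r)\to0$, and $gt=\Theta(\Gamma^2/r)\gg\log n$ by~\eqref{eq:growth}, so (i)--(iii) hold. By~\eqref{eq:Dasymp},
\[
\Lambda=(1+o(1))\frac{t\eps g^2}{6p}=(1+o(1))\frac{p^3t^3}{6\eps r^2}=(1+o(1))(1-\alpha)^3L.
\]
As $\log(|U|/a)=(1+o(1))L$, condition (iv) holds too. The threshold is $R\ge r$. Hence some $a$ seeds infect at least $pn'/2\ge\delta/4$ vertices of $V_i$, and so all of $V_i$. Since $a\le r|V_i|/\delta-(1-\alpha)^2\kappa(\theta_i)\Gamma+o(\Gamma)$ and $\alpha$ is arbitrary, the lemma follows.
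\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound is Proposition~\ref{prop:ex-general}. For the upper bound we may pass to subsequences. So assume that $q$ is constant, that $|V_i|/\delta\to1+\theta_i$ with $\theta_i\ge0$ for each $i$, and that $E/(n\Gamma)$ is either bounded or tends to infinity.

Suppose first that it is bounded. Then by Lemma~\ref{lem:piece},
\[
m(G,r)\le\frac{rn}\delta-\sum_{i=1}^q\kappa(\theta_i)\Gamma+o(\Gamma).
\]
We have $\sum_i\theta_i=k+\theta-q\ge\theta$. The function $\kappa$ is increasing, and it is subadditive because $\kappa(x)/x$ is decreasing. Therefore $\sum_i\kappa(\theta_i)\ge\kappa(\theta)$, as required.

Now suppose that $E/(n\Gamma)\to\infty$. For some $i$, at least $E/k$ edges leave the set $A=V_1\cup\dots\cup V_i$. By Lemma~\ref{lem:crude}, $A$ can be infected by $r|A|/\delta+o(E/n)$ seeds. For the other vertices, we use the random ordering argument of~\cite{ABW,Rei}. For $v\notin A$, let $j(v)\le kr$ be the number of neighbours of $v$ in $A$. Order the vertices outside $A$ uniformly at random, and make $v$ a seed if fewer than $r-j(v)$ of its neighbours outside $A$ come before it. Together with $A$, these seeds percolate. The probability that $v$ is a seed is at most
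\[
\frac{\max\{r-j(v),0\}}{\delta-j(v)}\le\frac r\delta-\frac{j(v)}{2k\delta}.
\]
Summing over $v\notin A$ gives
\[
m(G,r)\le\frac{rn}\delta-\frac E{2k^2\delta}+o(E/n),
\]
which is smaller than $rn/\delta-\kappa(\theta)\Gamma$ for large $n$.
\end{proof}

\section{Open problems}\label{sec:open}

Between the range of~\eqref{eq:gunderson} and that of Theorem~\ref{thm:sharp} lies the window $r=\Theta(\log n)$, and we do not know the limit of $\delta_0(n,r)/n$ throughout it. There the sampled vertices are as numerous as the seeds. The difficulty resembles that of finding the largest balanced complete bipartite subgraph guaranteed in a dense graph, where the counting bound and the random example differ by a factor of two. At the other end, when $r=\Theta(n)$, Theorem~\ref{thm:order} gives $n-\delta_0(n,r)=\Theta(\sqrt{n-r})$, but the constant is not determined here. Finally, one may ask whether Theorem~\ref{thm:general} remains true for $\delta=o(n)$ and $\log\delta\ll r\ll\delta$, with $\log(\delta/r)$ in place of $\log(n/r)$ and with $\theta$ the limiting fractional part of $n/(\delta+1)$.

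\begin{thebibliography}{99}

\bibitem{ABW} E.~Ackerman, O.~Ben-Zwi, and G.~Wolfovitz, \emph{Combinatorial model and bounds for target set selection}, Theoret. Comput. Sci. \textbf{411} (2010), 4017--4022.

\bibitem{AK} O.~Angel and B.~Kolesnik, \emph{Sharp thresholds for contagious sets in random graphs}, Ann. Appl. Probab. \textbf{28} (2018), 1052--1098.

\bibitem{AK2} O.~Angel and B.~Kolesnik, \emph{Large deviations for subcritical bootstrap percolation on the Erd\H{o}s--R\'enyi graph}, J. Stat. Phys. \textbf{185} (2021), Article 8.

\bibitem{BE} O.~Bousquet and A.~Elisseeff, \emph{Stability and generalization}, J. Mach. Learn. Res. \textbf{2} (2002), 499--526.

\bibitem{CLR} J.~Chalupa, P.~L. Leath, and G.~R. Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{CGW} F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

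\bibitem{CFKR} A.~Coja-Oghlan, U.~Feige, M.~Krivelevich, and D.~Reichman, \emph{Contagious sets in expanders}, Proc. 26th ACM--SIAM Symposium on Discrete Algorithms, 2015, 1953--1987.

\bibitem{DFLMPU} M.~Dairyko, M.~Ferrara, B.~Lidick\'y, R.~R. Martin, F.~Pfender, and A.~J. Uzzell, \emph{Ore and Chv\'atal-type degree conditions for bootstrap percolation from small sets}, arXiv:1610.04499.

\bibitem{ET} P.~Erd\H{o}s and P.~Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{FKR} U.~Feige, M.~Krivelevich, and D.~Reichman, \emph{Contagious sets in random graphs}, Ann. Appl. Probab. \textbf{27} (2017), 2675--2697.

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{FPR} D.~Freund, M.~Poloczek, and D.~Reichman, \emph{Contagious sets in dense graphs}, European J. Combin. \textbf{68} (2018), 66--78.

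\bibitem{Gun} K.~Gunderson, \emph{Minimum degree conditions for small percolating sets in bootstrap percolation}, Electron. J. Combin. \textbf{27} (2020), no.~2, Paper 2.37.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{MN} N.~Morrison and J.~A. Noel, \emph{Extremal bounds for bootstrap percolation in the hypercube}, J. Combin. Theory Ser. A \textbf{156} (2018), 61--84.

\bibitem{Noel} J.~A. Noel, \emph{Optimal and near-optimal constructions for bootstrap percolation in hypercubes}, arXiv:2604.15534.

\bibitem{Rei} D.~Reichman, \emph{New bounds for contagious sets}, Discrete Math. \textbf{312} (2012), 1812--1814.

\bibitem{Wes} A.~Wesolek, \emph{Bootstrap percolation in Ore-type graphs}, arXiv:1909.04649.

\end{thebibliography}

\end{document}
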